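\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\out}{\mathfrak{o}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[Tensor powers of simple algebras]{The Square and Cube Problems for finitely presented simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field, we construct an infinite-dimensional finitely presented central simple algebra isomorphic to its tensor square. Over every field that is not algebraic over its prime field, we construct one that is isomorphic to its tensor cube but not to its tensor square.
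\end{abstract}

\maketitle

\section*{Introduction}

The tensor product is the basic operation on central simple algebras. In finite dimension, no such algebra other than the base field is isomorphic to a higher tensor power of itself. Without finiteness conditions this fails trivially, since an infinite tensor power is isomorphic to its own square. Finitely presented algebras lie between these extremes. They include the complex Weyl algebras, the simple quantum tori and the Leavitt algebras, and one would like to know on which side they fall.

Two classical questions test a product operation. The \emph{square problem} asks for a nontrivial object isomorphic to its square. Tarski's \emph{cube problem} asks for an object isomorphic to its cube but not to its square; such an object also answers the first two test problems of Kaplansky \cite{Kap} in the negative. For direct products, the cube problem was solved by Hanf \cite{Hanf} and Ketonen \cite{Ket} for Boolean algebras, and by Corner \cite{Corner} for abelian groups. Tyrer Jones \cite{TJ} found a nontrivial finitely generated group isomorphic to its square, and an example with property (T), built from a finitely generated ring $S\cong S\times S$, appears in \cite{PT}. The corresponding group algebras are isomorphic to their tensor squares, but they are not simple. The square problem for finitely presented groups is Problem (FP2) in \cite{BMS}.

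For simple algebras, the question comes from Elliott's isomorphism $\mathcal{O}_2\otimes\mathcal{O}_2\cong\mathcal{O}_2$ \cite{Ror}, a main ingredient in the classification of Kirchberg algebras. The Cuntz algebra $\mathcal{O}_2$ is a completion of the Leavitt algebra $L_2$, which is finitely presented and simple, and for some time it was an open problem whether $L_2\otimes L_2\cong L_2$. Ara and Corti\~nas \cite{AC} showed that this is false, and they excluded every finite tensor product of Leavitt path algebras of finite non-acyclic graphs as well. Arguments of Bell, Bergman and Dicks, recorded in \cite[Example 5.2]{AC}, exclude every algebra of finite global dimension that is not von Neumann regular. These results leave open whether Elliott's isomorphism holds for \emph{any} nontrivial finitely presented simple algebra. We have not seen the question printed in this generality, and we know of no earlier example.

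Here we solve both problems for finitely presented central simple algebras. Over any field, and for any such algebra $B$, there is an infinite-dimensional one, $A$, with
$$A\otimes A\cong A\cong A\otimes B$$
(Theorem \ref{Th:Square}). If the field is not algebraic over its prime field, for instance if it is $\mathbb{R}$ or $\mathbb{C}$, then every finite abelian group can be realized by isomorphism classes of such algebras under the tensor product (Theorem \ref{Th:Groups}). The group of order two gives the cube problem. The main step is to solve the equation $T\cong C\otimes T^{\otimes n}$ with $T$ finitely presented and simple. To do so, we place a copy of $C$ at each vertex of a rooted tree, and we use a Leavitt algebra inside $C$ to reach all the vertices with a single endomorphism.

Section 1 collects what we need about tensor products and Leavitt algebras. In Section 2 we construct $T$ and prove that it is simple. In Section 3 we recover the vertices of the tree from the outer derivations of $T$. Section 4 contains the proofs of the two theorems; the first of them does not depend on Section 3.

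\section{Basics on tensor products and Leavitt algebras}

Throughout, $K$ is a field and $\otimes=\otimes_K$. Algebras are associative unital $K$-algebras, and homomorphisms are unital and $K$-linear. An algebra is \emph{central} if its center is $K$. A \emph{central simple} algebra may have infinite dimension.

We use the following standard facts. The centralizer of $1\otimes B$ in $A\otimes B$ is $A\otimes Z(B)$, and $Z(A\otimes B)=Z(A)\otimes Z(B)$. If $C$ is central simple, then every ideal of $C\otimes B$ equals $C\otimes J$ for some ideal $J$ of $B$. Hence the class of finitely presented central simple algebras is closed under tensor products and under extension of the base field.

For $d\geq 2$, the Leavitt algebra $L_d$ \cite{L1} has generators $x_1,\dots,x_d$, $y_1,\dots,y_d$ and relations
$$x_iy_i=1,\qquad x_iy_j=0\quad (i\neq j),\qquad \sum_{j=1}^d y_jx_j=1.$$
It is simple \cite{L2} and central \cite{APC}. It is $\Z$-graded by $\deg y_j=1=-\deg x_j$. The component of degree zero is the increasing union of the algebras $M_d(K)^{\otimes m}$, where the $y_ix_j$ are the matrix units of the first factor and $\sum_j y_jcx_j=1\otimes c$. The elements $y_iy_j$ and $x_jx_i$ of $L_2$ define a homomorphism $L_4\to L_2$.

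Fix $n\geq 1$. For $1\leq i\leq n$ and $a,b\geq 0$, consider the following elements of $L_{2n}$:
$$g_i=y_ix_i,\quad s_i=y_{n+i}x_{n+i},\quad U^i_{ab}=y_i^{2a}g_ix_i^{2b},\quad V^i_{ab}=y_i^{2a}s_ix_i^{2b}.$$
The $g_i$ and $s_i$ are $2n$ orthogonal idempotents with sum $1$. Each $U^i_{ab}$ and each $V^i_{ab}$ lies in $pL_{2n}p'$ for some $p,p'\in\{g_i,s_i\}$.

\begin{lem}\label{L:indep}
The elements $U^i_{ab}$ and $V^i_{ab}$ are linearly independent.
\end{lem}
\begin{proof}
Take a nontrivial relation. After multiplying by a suitable $g_i+s_i$, we may assume that it involves a single $i$. Its terms are multiples of elements $y_i^{2a}y_jx_jx_i^{2b}$ with $j\in\{i,n+i\}$. Choose a nonzero term with $(a,b)$ lexicographically least. Multiply the relation by $x_{n+i}x_jx_i^{2a}$ on the left and by $y_i^{2b}y_jy_{n+i}$ on the right. The chosen element becomes $1$. All the other terms vanish, because $x_{n+i}x_jy_i^2=0=x_i^2y_jy_{n+i}$ and $x_jy_{j'}=0$ for $j'\neq j$. This is a contradiction.
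\end{proof}

\section{Tree algebras}

In this section we fix $n\geq 1$, a finitely presented central simple algebra $C$ containing $L_{2n}$ as a unital subalgebra, and a scalar $q\in K^\times$ which is either $1$ or not a root of unity. We also fix a basis $\mathcal{B}$ of $C$ containing all the $U^i_{ab}$ and $V^i_{ab}$.

A \emph{frame} is an algebra $Q$, together with a homomorphism $C\to Q$ and endomorphisms $\lambda_1,\dots,\lambda_n$ of $Q$, such that the images of these $n+1$ maps commute with one another. We omit the map $C\to Q$ from the notation. For $u,v\in Q$ put
$$\langle u,v\rangle_{ab}=\sum_{i=1}^n\bigl(U^i_{ab}\lambda_i(u)+V^i_{ab}\lambda_i(v)\bigr).$$
Then $\langle 1,1\rangle_{00}=1$. Since $g_iy_i=y_i$, $x_ig_i=x_i$ and $s_iy_i=0=x_is_i$, we have
\begin{equation}\label{E:product}
\langle u,v\rangle_{ab}\,\langle u',v'\rangle_{cd}=
\begin{cases}
\langle uu',vv'\rangle_{ad} & \text{if } b=c,\\
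\langle uu',uv'\rangle_{a+c-b,\,d} & \text{if } b<c,\\
\langle uu',vu'\rangle_{a,\,d+b-c} & \text{if } b>c.
\end{cases}
\end{equation}

\begin{defi}
A \emph{tree system} is a frame $Q$ with a further endomorphism $\delta$ and elements $t,t^*,z$ such that, for all $u\in Q$,
\begin{equation}\tag{T1}
\begin{gathered}
\delta(u)=\langle\delta(u),u\rangle_{00},\qquad z=q\langle z,1\rangle_{00},\\
t=\langle t,1\rangle_{10},\qquad t^*=\langle t^*,1\rangle_{01},
\end{gathered}
\end{equation}
and
\begin{equation}\tag{T2}
\begin{gathered}
t^*t=1,\qquad \delta(u)t=t\delta^2(u),\qquad t^*\delta(u)=\delta^2(u)t^*,\\
z\delta(u)=\delta(u)z,\qquad zt=tz\delta(z),\qquad t^*z=z\delta(z)t^*.
\end{gathered}
\end{equation}
When $q=1$ we add to (T2) a seventh equation, $z=1$. A \emph{morphism} of tree systems is a homomorphism that respects the maps from $C$, commutes with $\delta$ and the $\lambda_i$, and preserves $t,t^*,z$.
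\end{defi}

Every tree system satisfies
\begin{equation}\label{E:corners}
\delta^2(u)=t^*\delta(u)t,\qquad \lambda_i(u)=x_{n+i}\delta(u)y_{n+i}.
\end{equation}

\begin{rema}
Think of a copy of $C$ at each vertex of the $n$-ary rooted tree. The idempotent $g_i$ means ``go on to the $i$-th child'', and $s_i$ means ``stop at the $i$-th child''. Then $\delta(u)$ follows these instructions from the root and applies $u$ to the subtree where it stops. The element $t$ joins two consecutive journeys into one, and $z$ records the length of a journey.

Several known ideas meet here. The addressing resembles the bucket-brigade memory of \cite{GLM}, and $\delta$ is a branching form of the infinite repetition in \cite{Wag}. Recursions like (T1) are familiar from self-similar groups \cite{Nek}; see \cite[Section 4]{Gub} for a recent use in finite presentations of algebras. Implementing an endomorphism by generators in order to make a presentation finite, as \eqref{E:corners} will do, is the device of \cite{Gri}.
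\end{rema}

\begin{lem}\label{L:step}
Let $Q$ be a frame with an endomorphism $\delta$ and elements $t,t^*,z$ satisfying {\rm (T1)}. Let $\Delta$ be the difference of the two sides of an equation in {\rm (T2)}. Then $\Delta=\kappa\langle\Delta,0\rangle_{ab}$ for some $\kappa\in K$ and $a,b\geq 0$.
\end{lem}
\begin{proof}
By (T1) and \eqref{E:product}, both sides $X$ of each equation satisfy the same identity $X=\kappa\langle X,v\rangle_{ab}$. For the seven equations, in order, the triple $(\kappa,v,ab)$ is
\begin{gather*}
(1,1,00),\quad (1,\delta(u),10),\quad (1,\delta(u),01),\\
(q,u,00),\quad (q,z,10),\quad (q,z,01),\quad (1,1,00).
\end{gather*}
Now subtract.
\end{proof}

\begin{lem}\label{L:model}
There is a nonzero tree system.
\end{lem}
\begin{proof}
Let $H$ be the restricted tensor product of copies of the vector space $C$, indexed by the finite words in $1,\dots,n$, with respect to the vector $s_1\neq 0$. Thus $H=\bigcup_j H_j$, where $H_j$ is spanned by the elementary tensors whose entries at all words of length at least $j$ equal $s_1$. Sorting the nonempty words by their first letter gives $H=C\otimes H^{\otimes n}$ and $H_{j+1}=C\otimes H_j^{\otimes n}$. We make $Q=\End_K(H)$ a frame by letting $C$ act by left multiplication on the factor $C$, and letting $\lambda_i(u)$ act as $u$ on the $i$-th factor $H$.

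Consider a map of the form $\Theta(X)=\kappa\langle X,0\rangle_{ab}$. Since $U^i_{ab}s_1=0$, the operator $\Theta(X)$ always kills $H_0$. It kills $H_{j+1}$ whenever $X$ kills $H_j$. So $\Theta^{j+1}(X)$ kills $H_j$. It follows that for each $v\in Q$ the equation $X=v+\Theta(X)$ has exactly one solution, the pointwise finite sum $\sum_{j\geq 0}\Theta^j(v)$.

Therefore (T1) defines $t,t^*,z$ and $\delta(u)$. By uniqueness and \eqref{E:product}, the map $\delta$ is linear, unital and multiplicative. By uniqueness and Lemma \ref{L:step}, (T2) holds.
\end{proof}

\begin{prop}\label{P:fp}
There is a tree system $T=T_n(C,q)$ which has exactly one morphism to each tree system. As an algebra, $T$ is nonzero and finitely presented.
\end{prop}
\begin{proof}
Take a finite presentation of $C$ whose generating set $\Sigma_0$ contains the $x_j$ and $y_j$. Let $\Sigma=\Sigma_0\sqcup\{t,t^*,z\}$, let $\overline\Sigma$ be a disjoint copy of $\Sigma$, and let $F$ be the free algebra on $\Omega=\Sigma\sqcup\overline\Sigma$. Define endomorphisms of $F$ by
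\begin{gather*}
\delta(\beta)=\overline\beta,\qquad \delta(\overline\beta)=t^*\overline\beta t\qquad(\beta\in\Sigma),\\
\lambda_i(u)=x_{n+i}\delta(u)y_{n+i}\qquad (u\in\Omega).
\end{gather*}
Let $\mathcal{R}\subset F$ be the finite set consisting of
\begin{itemize}
\item the defining relators of $C$;
\item the commutators $[c,\lambda_i(u)]$ and $[\lambda_i(u),\lambda_j(v)]$, for $c\in\Sigma_0$, $u,v\in\Omega$ and $j\neq i$;
\item the differences of the two sides in (T1) and (T2), for $u\in\Omega$.
\end{itemize}

Modulo the ideal $(\mathcal{R})$, all these relations hold for arbitrary $u,v\in F$. This is clear for the commutators. It then follows that $u\mapsto\langle\delta(u),u\rangle_{00}$ is a homomorphism $F\to F/(\mathcal{R})$, and it agrees with $\delta$ on the generators. Finally, the elements $u$ satisfying a given equation of (T2) modulo $(\mathcal{R})$ form a subalgebra. Consequently \eqref{E:corners} also holds modulo $(\mathcal{R})$ for all $u\in F$.

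Let $J$ be the ideal generated by the finite set $\mathcal{R}\cup\delta(\mathcal{R})$. The first equation of \eqref{E:corners} gives $\delta^2(\mathcal{R})\subset J$, so $\delta(J)\subset J$. The second one then gives $\lambda_i(J)\subset J$. Hence $T=F/J$ is a tree system and a finitely presented algebra.

Let $Q$ be any tree system. Define $F\to Q$ by $\beta\mapsto\beta$ and $\overline\beta\mapsto\delta(\beta)$. By \eqref{E:corners} in $Q$, this map commutes with $\delta$ and with the $\lambda_i$, and so it kills $J$. We obtain a morphism $T\to Q$, and its values on the generators are forced. Lemma \ref{L:model} now shows that $T\neq 0$.
\end{proof}

The next proof follows the pattern of Lambek's fixed point lemma \cite{Lam}.

\begin{prop}\label{P:iso}
The homomorphism
$$\mu: C\otimes T^{\otimes n}\to T,\qquad c\otimes u_1\otimes\dots\otimes u_n\mapsto c\lambda_1(u_1)\cdots\lambda_n(u_n),$$
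is an isomorphism.
\end{prop}
\begin{proof}
Put $Q=C\otimes T^{\otimes n}$, and let $\iota_i:T\to Q$ be the inclusion of the $i$-th factor $T$. Then $Q$ is a frame with endomorphisms $\iota_i\mu$. For $u,v\in T$ write
$$\{u,v\}_{ab}=\sum_i\bigl(U^i_{ab}\iota_i(u)+V^i_{ab}\iota_i(v)\bigr),$$
so that $\langle u,v\rangle_{ab}=\{\mu(u),\mu(v)\}_{ab}$ for $u,v\in Q$. Equip $Q$ with the endomorphism $u\mapsto\{\delta\mu(u),\mu(u)\}_{00}$ and with the elements $\{t,1\}_{10}$, $\{t^*,1\}_{01}$ and $q\{z,1\}_{00}$.

By (T1) in $T$, the map $\mu$ preserves all this structure, and hence (T1) holds in $Q$. If $\Delta\in Q$ is as in Lemma \ref{L:step}, then $\mu(\Delta)=0$, so $\Delta=\kappa\{\mu(\Delta),0\}_{ab}=0$. Thus $Q$ is a tree system and $\mu$ is a morphism.

Let $\Phi:T\to Q$ be the unique morphism. By uniqueness, $\mu\Phi=\id$. Moreover $\Phi\mu$ fixes $C$, and $\Phi\mu\iota_i=\Phi\lambda_i=\iota_i\mu\Phi=\iota_i$. So $\Phi\mu=\id$.
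\end{proof}

From now on we identify $T$ with $C\otimes T^{\otimes n}$. To prove simplicity, we need to measure the elements of $T$.

A \emph{letter} is a formal expression $\omega(\beta)$, where $\omega$ is a possibly empty word in $\delta,\lambda_1,\dots,\lambda_n$, and $\beta$ is an element of $C$ or one of the symbols $t,t^*,z$. The symbol $z$ is not allowed when $q=1$. The \emph{size} of this letter is $(1,|\omega|+1)$ if $\beta$ is $t$ or $t^*$, and $(0,|\omega|+1)$ otherwise. A \emph{term} is a possibly empty product of letters, and its size is the sum of their sizes. We order the sizes lexicographically, which is a well-order. The terms span $T$. A term is \emph{recurrent} if each of its letters either is one of $t,t^*,z$ or begins with $\delta$. For $a\geq 0$ we write $a^-=\max(a-1,0)$.

\begin{lem}\label{L:terms}\leavevmode
\begin{enumerate}
\item A non-recurrent term $\tau$ is a sum of elements $c\otimes\tau_1\otimes\dots\otimes\tau_n$, where $c\in C$ and the $\tau_i$ are terms whose total size is smaller than that of $\tau$.
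\item A recurrent term $\tau$ equals $t^az^k\delta(\rho)t^{*b}$ for some term $\rho$ and some $a,b,k\geq 0$, with $k=0$ if $q=1$. If $\tau$ is nonempty, these can be chosen so that the term $t^{a^-}\rho\, t^{*b^-}$ is smaller than $\tau$.
\item For $u\in T$, the element $X=t^az^k\delta(u)t^{*b}$ satisfies
$$X=q^k\bigl\langle X,\;t^{a^-}u\,t^{*b^-}\bigr\rangle_{ab}.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (T1), every letter is a sum of elements $c$ and $c\lambda_i(\ell)$, where $c\in C$ and $\ell$ is a letter that is no larger in either coordinate of the size. For a letter that lies in $C$ or begins with some $\lambda_i$, the second coordinate drops. Now multiply out.

(2) Start from the empty term and multiply on the right by the letters of $\tau$, one at a time. The required form is restored at each step by $t^*t=1$, by $z\delta(u)=\delta(u)z$, and by the following consequences of (T2):
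\begin{gather*}
z^k\delta(\rho)\,t=t\,z^k\delta\bigl(z^k\delta(\rho)\bigr),\qquad t^{*b}\delta(\ell)=\delta^{b+1}(\ell)\,t^{*b},\\
t^{*b}z=z\,\delta(z)\cdots\delta^b(z)\,t^{*b}.
\end{gather*}
Suppose that exactly $p$ letters of $\tau$ are equal to $t$ or $t^*$. Then $a+b\leq p$, and the first coordinate of the size of $\rho$ is that of $\tau$ minus $p$. If $p>0$, then $a^-+b^-<p$, so the first coordinate drops. If $p=0$, then $a=b=0$, and $\rho$ is obtained from $\tau$ by deleting the letters $z$ and removing one $\delta$ from each other letter. The first coordinate is then unchanged, and the second drops unless $\tau$ is empty.

(3) This follows from (T1) and \eqref{E:product}.
\end{proof}

For each recurrent term we fix the expression produced in the proof of (2), and we call $(a,b)$ its \emph{type}.

\begin{prop}\label{P:simple}
The algebra $T$ is central simple.
\end{prop}
\begin{proof}
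We show that $T^{\otimes m}$ is simple for every $m\geq 1$. Centrality then follows: $Z(T)\otimes Z(T)$ is a field, so its multiplication map to $Z(T)$ is injective, which forces $Z(T)=K$.

Call an element of $T^{\otimes m}$ \emph{singular} if it lies in a proper ideal. By expanding the first tensor factor, we can write each $v\in T^{\otimes m}$ uniquely as $\sum_{c\in\mathcal{B}}c\otimes v_c$ with $v_c\in T^{\otimes(m+n-1)}$. Since $C$ is central simple, all the coefficients $v_c$ of a singular element are singular.

A \emph{monomial} is a tensor product of terms, and its size is the sum of their sizes. The \emph{complexity} of a linear combination of monomials is the multiset of their sizes. Finite multisets of sizes are well-ordered in such a way that replacing a member by finitely many smaller ones, or by none, gives a smaller multiset \cite{DM}.

Suppose that there is a nonzero singular element. Among all $m$, all nonzero singular $v\in T^{\otimes m}$ and all expressions of $v$, choose one of least complexity. As $v$ is not a scalar, we may permute the factors so that some monomial has a nonempty first term.

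Lemma \ref{L:terms} describes what each monomial contributes to $v_c$. If its first term is not recurrent, it contributes a combination of smaller monomials. If its first term is recurrent of type $(a,b)$, it contributes a multiple of
\begin{itemize}
\item a monomial of the same size, when $c$ is some $U^i_{ab}$;
\item a smaller monomial, or one of the same size if the term is empty, when $c$ is some $V^i_{ab}$;
\end{itemize}
and it contributes nothing for any other $c$. Choose $c$ with $v_c\neq 0$. By minimality, every monomial must contribute a monomial of its own size to $v_c$. The monomial with nonempty first term shows that $c=U^i_{ab}$ for some $i,a,b$. Hence all the first terms are recurrent of the same type $(a,b)$.

Put $\psi_k(u)=t^az^k\delta(u)t^{*b}$. Grouping the monomials according to $k$, we obtain $v=\sum_k(\psi_k\otimes\id)(u_k)$, where $u_k\in T^{\otimes m}$ arises by replacing each first term by its $\rho$. For $j\geq 0$ define
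$$v_j=\sum_k q^{jk}(\psi_k\otimes\id)(u_k),\qquad v'_j=(t^{a^-}\otimes 1)\Bigl(\sum_kq^{jk}u_k\Bigr)(t^{*b^-}\otimes 1).$$
By Lemma \ref{L:terms}(3), the coefficients of $v_j$ at $U^1_{ab}$ and at $V^1_{ab}$ are $v_{j+1}$ and $v'_{j+1}$, with $n-1$ tensor factors $1$ inserted. Deleting such factors preserves singularity. Since $v_0=v$, all the $v'_j$ with $j\geq 1$ are singular. By Lemma \ref{L:terms}(2) they have smaller complexity than $v$, so they vanish. As $t^*t=1$, this gives $\sum_kq^{jk}u_k=0$ for all $j\geq 1$. The scalars $q^k$ that occur are distinct and nonzero, so every $u_k$ is zero by the Vandermonde determinant. Thus $v=0$, a contradiction.
\end{proof}

\section{Outer derivations of tree algebras}

Ara and Corti\~nas \cite{AC} count tensor factors by means of Hochschild homology. Our algebras have infinitely many factors, so we need to locate them instead, and we use cohomology for that.

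Let $\out(A)=HH^1(A,A)$ be the Lie algebra of derivations of $A$ modulo inner ones. The cup product $[D]\cup[E]\in HH^2(A,A)$ vanishes if and only if there is a linear map $\phi:A\to A$ with
\begin{equation}\label{E:cup}
D(u)E(v)=u\phi(v)-\phi(uv)+\phi(u)v\qquad(u,v\in A).
\end{equation}
We say that a subspace of $\out(A)$ is \emph{null} if it has dimension at least $2$ and the cup product vanishes identically on it. Isomorphisms of algebras preserve brackets and null subspaces.

We first prove the form of the K\"unneth formula that we need.

\begin{lem}\label{L:Kunneth}
Let $A$ and $B$ be finitely generated central algebras.
\begin{enumerate}
\item Extension of derivations gives an isomorphism of Lie algebras $\out(A)\oplus\out(B)\cong\out(A\otimes B)$. If $f:A\to K$ is linear and $f(1)=1$, then the $B$-component of $[D]$ is the class of $b\mapsto(f\otimes\id)D(1\otimes b)$.
\item Every null subspace of $\out(A\otimes B)$ lies in $\out(A)$ or in $\out(B)$. Null subspaces of $\out(A)$ remain null in $\out(A\otimes B)$.
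\end{enumerate}
\end{lem}
\begin{proof}
Regard $A$ and $B$ as subalgebras of $A\otimes B$, and fix a basis $(a_k)$ of $A$ with $a_0=1$.

(1) Let $D$ be a derivation of $A\otimes B$, and write $D(b)=\sum_ka_k\otimes D_k(b)$ for $b\in B$. The $D_k$ are derivations of $B$, and almost all vanish because $B$ is finitely generated. Applying $D$ to $[a,b]=0$ gives $\sum_k[a,a_k]\otimes[D_k]=0$ in $A\otimes\out(B)$ for all $a\in A$. As $A$ is central, $D_k=\ad b_k$ is inner for $k\neq 0$. After subtracting $\id\otimes D_0+\ad(\sum_{k\neq 0}a_k\otimes b_k)$, we may assume that $D(B)=0$. Then $D(A)$ commutes with $B$, so $D(A)\subset A$. This proves surjectivity. The formula involving $f$ sends inner derivations to inner ones, and it sends $D_A\otimes\id+\id\otimes D_B$ to $D_B$. Together with the symmetric formula, this proves the rest.

(2) Let $D=D_A\otimes\id+\id\otimes D_B$ and $E=E_A\otimes\id+\id\otimes E_B$ satisfy \eqref{E:cup}. Write $\phi(b)=\sum_ka_k\otimes\phi_k(b)$ for $b\in B$. Taking $u,v\in B$ in \eqref{E:cup} shows that $\phi_k$ is a derivation for $k\neq 0$, so almost all $\phi_k$ vanish. Subtracting the instances $(u,v)=(a,b)$ and $(u,v)=(b,a)$ gives
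$$D_A(a)\otimes E_B(b)-E_A(a)\otimes D_B(b)=\sum_{k\neq 0}[a,a_k]\otimes\phi_k(b)+[\phi(a),b].$$
Reduce first modulo inner derivations of $B$, and then modulo those of $A$. We get $[D_A]\otimes[E_B]=[E_A]\otimes[D_B]$ in $\out(A)\otimes\out(B)$. If $[D_A]$ and $[D_B]$ are both nonzero, this makes $[E]$ a multiple of $[D]$. So a null subspace is contained in the union $\out(A)\cup\out(B)$, and hence in one of the two. For the last assertion, replace $\phi$ by $\phi\otimes\id$.
\end{proof}

Let $K_0$ be the prime field of $K$. Let $L=L_{2n}$, and let $h$ be the derivation of $L$ with $h(y_{2n})=y_{2n}$ and $h(x_{2n})=-x_{2n}$ that kills the other generators. It kills all the $U^i_{ab}$ and $V^i_{ab}$.

\begin{lem}\label{L:outL}
The space $\out(L)$ is null. The eigenvalues of $\ad[h]$ on it lie in $K_0$ and include $1$.
\end{lem}
\begin{proof}
The relations of $L$ say that the row $(y_1,\dots,y_{2n})$ is invertible, with inverse the column of the $x_j$. Any lift of this row to a square-zero extension of $L$ is still invertible. So every such extension splits, and $HH^2(L,L)=0$.

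The derivation $h$ is the degree operator of a $\Z$-grading of $L$. Every derivation is a finite sum of homogeneous ones for that grading, so $\ad[h]$ is diagonalizable with eigenvalues in $K_0$.

Let $E$ be the derivation with $E(y_1)=y_{2n}$ and $E(x_{2n})=-x_1$ that kills the other generators. Then $[h,E]=E$. It remains to see that $E$ is not inner, for then $[h]$ and $[E]$ are linearly independent. If $E=\ad c$, we may take $c$ of degree zero in the standard grading. Then
$$y_{2n}x_1=\sum_jE(y_j)x_j=c-1\otimes c.$$
If $c\in M_{2n}(K)^{\otimes m}$ with $m\geq 1$, this gives $1\otimes c\in M_{2n}(K)^{\otimes m}$, that is, $c\in M_{2n}(K)^{\otimes(m-1)}$. So $c$ is a scalar and $E=0$, which is false.
\end{proof}

For the rest of this section, $q$ is not a root of unity, $n\geq 2$, and
$$R=R_n=T_n(L_{2n},q).$$
For a word $w=i_1\cdots i_m$ in $1,\dots,n$ put $\lambda_w=\lambda_{i_1}\circ\dots\circ\lambda_{i_m}$. By Proposition \ref{P:iso}, for every $m$ we have
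\begin{equation}\label{E:levels}
R=\bigotimes_{|w|<m}\lambda_w(L)\otimes\bigotimes_{|w|=m}\lambda_w(R).
\end{equation}
By Lemma \ref{L:Kunneth}, each $\xi\in\out(R)$ has a component $\xi_w\in\out(R)$ on the factor $\lambda_w(R)$, and a component $\xi(w)\in\out(L)$ on the factor $\lambda_w(L)$. They are related by $\xi(w)=\xi_w(\emptyset)$. We write $\cc_w$ for the ideal $\out(\lambda_w(L))$ of $\out(R)$. On this ideal, $\ad\xi$ acts as $\ad\xi(w)$.

\begin{lem}\label{L:exist}
For $k\in\{0,1\}$ there is $\zeta_k\in\out(R)$ with $\zeta_k(w)=q^{k|w|}[h]$ for all $w$.
\end{lem}
\begin{proof}
Let $R[\varepsilon]=R\otimes K[\varepsilon]/(\varepsilon^2)$. Map $L$ to it by $c\mapsto c+\varepsilon h(c)$, keep the elements $t,t^*,z$, and put
$$\lambda_i(r+\varepsilon r')=\lambda_i(r)+\varepsilon q^k\lambda_i(r'),\qquad \delta(r+\varepsilon r')=\delta(r)+\varepsilon z^k\delta(r').$$
The map $\delta$ is an endomorphism because $z$ commutes with $\delta(R)$. We claim that $R[\varepsilon]$ is a tree system. It is clearly a frame, and the $U^i_{ab}$ and $V^i_{ab}$ are unchanged, so only the equations with $u=\varepsilon r$ need checking. For (T1) this is the identity $z^k\delta(r)=q^k\langle z^k\delta(r),r\rangle_{00}$ of Lemma \ref{L:terms}(3). For (T2) we need that $z$ commutes with $z^k\delta(r)$, and that
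$$z^k\delta(r)t=tz^k\delta\bigl(z^k\delta(r)\bigr),\qquad t^*z^k\delta(r)=z^k\delta\bigl(z^k\delta(r)\bigr)t^*.$$
All of these hold in $R$.

The projection $R[\varepsilon]\to R$ is a morphism. Hence the unique morphism $R\to R[\varepsilon]$ has the form $r\mapsto r+\varepsilon D(r)$. Here $D$ is a derivation that extends $h$ and satisfies $D\lambda_i=q^k\lambda_iD$. Take $\zeta_k=[D]$.
\end{proof}

The next lemma says that, far from the root, an outer derivation sees the length of a word but not its letters.

\begin{lem}\label{L:blind}
Let $\xi\in\out(R)$. For every sufficiently long word $u$ there is a polynomial $P_u$, with coefficients in $\out(R)$, such that $\xi_{uv}=P_u(q^{|v|})$ for all nonempty words $v$.
\end{lem}
\begin{proof}
For $c\in L$, let $\gamma_i(c)$ be the coefficient of $g_i$ in $g_icg_i$, and let $\sigma_i(c)$ be the coefficient of $s_i$ in $s_ics_i$, both in the basis $\mathcal{B}$. Then $\gamma_i(1)=\sigma_i(1)=1$. Among the elements of Lemma \ref{L:indep}, $\gamma_i$ is nonzero only on $g_i=U^i_{00}$, and $\sigma_i$ only on $s_i=V^i_{00}$. Fix a linear map $f:R\to K$ with $f(1)=1$, and define $G_i:R\to R$ by
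$$G_i(c\otimes r_1\otimes\dots\otimes r_n)=\gamma_i(c)\Bigl(\prod_{j\neq i}f(r_j)\Bigr)r_i.$$
Define $S_i$ in the same way, using $\sigma_i$. For a nonempty word $w=i_1\cdots i_m$, put
$$G_w=G_{i_m}\cdots G_{i_1},\qquad \pi_w=S_{i_m}G_{i_{m-1}}\cdots G_{i_1}.$$
Write $\xi=[D]$. By Lemma \ref{L:Kunneth}(1), $\xi_w$ is the class of the derivation $\pi_wD\lambda_w$.

We claim that $\pi_wD\lambda_w=\pi_wD\delta$. Define idempotents by $p_i=s_i$ and $p_{iw}=g_i\lambda_i(p_w)$ for nonempty $w$. By construction, $\pi_w(r)=\pi_w(p_wrp_w)$ for all $r$. By (T1) and induction on $|w|$, the element $r'=\delta(r)-\lambda_w(r)$ satisfies $p_wr'=r'p_w=0$. Apply $D$ to $p_wr'=0$ and multiply on the right by $p_w$. This gives $p_wD(r')p_w=0$, which proves the claim.

Let $\mathcal{N}$ be the span of the elements $z^k\delta(r)$. By Lemma \ref{L:terms}(3),
\begin{equation}\label{E:GS}
G_i\bigl(z^k\delta(r)\bigr)=q^kz^k\delta(r),\qquad S_i\bigl(z^k\delta(r)\bigr)=q^kr,
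\end{equation}
and $G_i$ kills the recurrent terms of type other than $(0,0)$. By Lemma \ref{L:terms}(1), $G_i$ sends a non-recurrent term to a combination of smaller terms. Induction on the size now shows that, for each $r\in R$, we have $G_u(r)\in\mathcal{N}$ for all sufficiently long $u$.

Let $r_1,\dots,r_e$ generate $R$. For sufficiently long $u$ we can write $G_uD\delta(r_l)=\sum_{k=0}^Mz^k\delta(r_{kl})$ for all $l$. By \eqref{E:GS},
$$\pi_{uv}D\delta(r_l)=\sum_{k=0}^Mq^{k|v|}r_{kl}$$
for every nonempty $v$. By the Vandermonde determinant, suitable linear combinations $D_k$ of the derivations $\pi_{uv}D\delta$ satisfy $D_k(r_l)=r_{kl}$ for all $l$. Hence $\xi_{uv}=\sum_kq^{k|v|}[D_k]$.
\end{proof}

Now let $Y$ be the tensor product of a finitely generated central algebra $A$ with finitely many algebras $R_n$, where $n$ may vary. Each factor $R_n$ has its own $n$-ary tree of words. We call the disjoint union of these trees the \emph{forest} of $Y$. Every word $w$ of the forest gives an ideal $\cc_w$ of $\out(Y)$.

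\begin{corol}\label{C:atoms}
Every null subspace of $\out(Y)$ lies in $\out(A)$ or in some $\cc_w$. Each $\cc_w$ is a maximal null subspace.
\end{corol}
\begin{proof}
Suppose that a null subspace lies in none of these, and take $\xi\neq 0$ in it. Apply Lemma \ref{L:Kunneth}(2) to each factor in the decompositions \eqref{E:levels}. We find that $\xi$ belongs to a single summand $\out(R_n)$, and that for every $m$ exactly one word $w$ of length $m$ has $\xi_w\neq 0$. But Lemma \ref{L:blind} gives $\xi_{u1}=\dots=\xi_{un}$ for long $u$, and $n\geq 2$. This proves the first assertion. The second follows, since the $\cc_w$ are null by Lemma \ref{L:outL} and their sum with $\out(A)$ is direct.
\end{proof}

\section{The main results}

We begin with the square problem.

\begin{theor}\label{Th:Square}
Let $K$ be any field, and let $B$ be a finitely presented central simple $K$-algebra. There is an infinite-dimensional finitely presented central simple $K$-algebra $A$ such that
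$$A\otimes A\cong A\cong A\otimes B.$$
\end{theor}
\begin{proof}
All the algebras below are finitely presented and central simple, by Propositions \ref{P:fp} and \ref{P:simple}. Put $E=T_1(L_2,1)$ and $E'=T_1(L_2\otimes B,1)$. By Proposition \ref{P:iso}, $E\cong L_2\otimes E$ and $E'\cong L_2\otimes B\otimes E'$. So $C=E\otimes E'$ satisfies
$$C\otimes B\cong E\otimes L_2\otimes B\otimes E'\cong C.$$
The algebra $C$ contains $L_2$, and hence $L_4$. Put $T=T_2(C,1)$ and $A=C\otimes T$. Then $A$ is infinite-dimensional, $A\otimes B\cong A$, and
$$A\otimes A\cong C\otimes(C\otimes T\otimes T)\cong C\otimes T=A. \qedhere$$
\end{proof}

For the cube problem we need an invariant. As in Leavitt's theorem on the ranks of free $L_n$-modules \cite{L1}, it is a count modulo $n-1$.

\begin{prop}\label{P:invariant}
Let $q\in K$ be transcendental over $K_0$. Let $A=A_0\otimes_{K_0}K$, where $A_0$ is a finitely generated central $K_0$-algebra, and let $n_1,\dots,n_k\geq 2$ be pairwise coprime. For a tuple $\mathbf{r}=(r_1,\dots,r_k)$ of positive integers, put
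$$Y(\mathbf{r})=A\otimes R_{n_1}^{\otimes r_1}\otimes\dots\otimes R_{n_k}^{\otimes r_k}.$$
If $Y(\mathbf{r})\cong Y(\mathbf{r}')$, then $r_j\equiv r'_j\pmod{n_j-1}$ for all $j$.
\end{prop}
\begin{proof}
Use the isomorphism to identify $\out(Y(\mathbf{r}))$ with $\out(Y(\mathbf{r}'))$, and let $F$ and $F'$ be the two forests. By Lemma \ref{L:exist}, there is an element $\zeta$ with $\zeta(w)=q^{|w|}[h]$ for all $w\in F$. Let $\zeta'$ be the analogous element for $F'$. By Lemma \ref{L:outL},
\begin{equation}\label{E:spec}
q^{|w|}\in\{\text{eigenvalues of }\ad\zeta\text{ on }\cc_w\}\subset q^{|w|}K_0\qquad(w\in F).
\end{equation}

\emph{Step 1: matching the words.} Choose a non-archimedean absolute value on $K$ that is trivial on $K_0$ and has $|q|>1$. Since $A_0$ is finitely generated, $\out(A)=\out(A_0)\otimes_{K_0}K$. The maximum norm with respect to a $K_0$-basis of $\out(A_0)$ satisfies $\|[\xi,\eta]\|\leq\|\xi\|\,\|\eta\|$. So the eigenvalues of any one operator $\ad\xi$ on $\out(A)$ are bounded.

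By \eqref{E:spec}, only finitely many of the $\cc_w$ with $w\in F$ lie in the summand $\out(A)$ of $\out(Y(\mathbf{r}'))$. By Corollary \ref{C:atoms}, each of the others equals $\cc_{w'}$ for a unique $w'\in F'$. The same holds with the forests exchanged. Thus the equation $\cc_w=\cc_{\theta(w)}$ defines a bijection $\theta$ between cofinite subsets of $F$ and $F'$.

\emph{Step 2: matching the cones.} The \emph{cone} of a word $u$ is the set of all words $uv$ in its tree. Call a subset of a forest \emph{regular} if it differs by a finite set from a finite union of cones. The regular sets form a Boolean algebra.

The \emph{support} of $\xi$ in a forest is the set of its words $w$ with $[\xi,\cc_w]\neq 0$. For long $u$, the operator $\ad\xi(uv)$ is a polynomial in $q^{|v|}$ by Lemma \ref{L:blind}. It therefore vanishes either for all nonempty $v$ or for only finitely many $v$. So every support is regular. Conversely, the cone of $u$ is the support of the element $\zeta_0$ of Lemma \ref{L:exist}, placed on the factor $\lambda_u(R)$. Since $\theta$ matches the supports of $\xi$ in $F$ and in $F'$, both $\theta$ and $\theta^{-1}$ carry regular sets to regular sets.

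\emph{Step 3: matching the lengths.} Choose $N$ so large that Lemma \ref{L:blind} applies, for all words of length $N$, to $\zeta$ in every tree of $F'$ and to $\zeta'$ in every tree of $F$. For $u\in F$ and $u'\in F'$ of length $N$, let $Z=Z(u,u')$ consist of the words $w$ in the domain of $\theta$ such that $w$ properly extends $u$ and $\theta(w)$ properly extends $u'$. These finitely many sets are regular and pairwise disjoint, and their union is cofinite in $F$. The same holds for their images in $F'$. We claim that
\begin{equation}\label{E:lengths}
|w_1|=|w_2|\iff|\theta(w_1)|=|\theta(w_2)|\qquad(w_1,w_2\in Z).
\end{equation}
Indeed, if $|\theta(w_1)|=|\theta(w_2)|$, then $\zeta$ has equal components at these two words of $F'$. So $\ad\zeta$ has the same eigenvalues on $\cc_{w_1}$ and on $\cc_{w_2}$. Then \eqref{E:spec} gives $q^{|w_1|-|w_2|}\in K_0$, that is, $|w_1|=|w_2|$. The converse follows in the same way from $\zeta'$.

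\emph{Step 4: counting.} A regular subset $Z$ of an $n$-ary tree has exactly $m(Z)n^l$ words of length $l$ for all large $l$, where $m(Z)\in\Z[1/n]$. The function $m$ is additive, it vanishes exactly on the finite sets, and it takes the value $1$ on the whole tree.

Let $Z=Z(u,u')$ be infinite, and let $n$ and $n'$ be the arities of the trees containing $u$ and $u'$. By \eqref{E:lengths},
$$m(Z)\,n^{|w|}=m(\theta(Z))\,(n')^{|\theta(w)|}$$
for all but finitely many $w\in Z$. Comparing two such words of different lengths, we see that $n$ and $n'$ are not coprime. Hence $n=n'$, and $m(\theta(Z))$ is $m(Z)$ times an integer power of $n$. These two numbers therefore have the same image in $\Z[1/n]/(n-1)=\Z/(n-1)$. Summing over all the infinite sets $Z$ that lie in trees of arity $n_j$, we obtain $r_j\equiv r'_j\pmod{n_j-1}$.
\end{proof}

\begin{theor}\label{Th:Groups}
Let $K$ be a field that is not algebraic over its prime field, and let $G$ be a finite abelian group. There are pairwise non-isomorphic finitely presented central simple $K$-algebras $A_g$, for $g\in G$, such that
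$$A_g\otimes A_{g'}\cong A_{g+g'}\qquad(g,g'\in G).$$
\end{theor}
\begin{proof}
Embed $G$ in $(\Z/e)^k$ for suitable $e,k\geq 1$, and put $n_j=1+en_1\cdots n_{j-1}$ for $1\leq j\leq k$. These integers are pairwise coprime, and $G$ embeds in $\prod_j\Z/(n_j-1)$. So it is enough to realize the latter group.

Apply Theorem \ref{Th:Square} over $K_0$ to each $L_{2n_j}$, and let $A_0$ be the tensor product of the $k$ resulting algebras. Then $A=A_0\otimes_{K_0}K$ satisfies $A\otimes A\cong A\cong A\otimes L_{2n_j}$ for all $j$. Choose $q\in K$ transcendental over $K_0$, and form the algebras $Y(\mathbf{r})$ of Proposition \ref{P:invariant}. They are finitely presented and central simple, and
$$Y(\mathbf{r})\otimes Y(\mathbf{r}')\cong Y(\mathbf{r}+\mathbf{r}').$$
By Proposition \ref{P:iso},
$$A\otimes R_{n_j}\cong A\otimes L_{2n_j}\otimes R_{n_j}^{\otimes n_j}\cong A\otimes R_{n_j}^{\otimes n_j}.$$
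So the isomorphism class of $Y(\mathbf{r})$ depends only on the image of $\mathbf{r}$ in $\prod_j\Z/(n_j-1)$. By Proposition \ref{P:invariant}, it also determines that image.
\end{proof}

\begin{corol}\label{C:cube}
Let $K$ be as in Theorem \ref{Th:Groups}. For every $d\geq 1$ there is a finitely presented central simple $K$-algebra $X$ such that, for all $r,s\geq 1$,
$$X^{\otimes r}\cong X^{\otimes s}\iff r\equiv s\pmod d.$$
For $d=2$ we have $X\cong X^{\otimes 3}$ and $X\not\cong X^{\otimes 2}$. In that case $X$ and $X^{\otimes 2}$ are non-isomorphic algebras that are tensor factors of each other and have isomorphic tensor squares.
\end{corol}
\begin{proof}
Take $G=\Z/d$ and $X=A_1$.
\end{proof}

\begin{rema}
The restriction on $K$ in Theorem \ref{Th:Groups} and Corollary \ref{C:cube} comes only from the choice of $q$ in Proposition \ref{P:invariant}. We do not know whether these two results hold over $\mathbb{Q}$ or over finite fields.
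\end{rema}

\begin{thebibliography}{99}

\bibitem{AC} P. Ara, G. Corti\~nas, \emph{Tensor products of Leavitt path algebras}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2629--2639.

\bibitem{APC} G. Aranda Pino, K. Crow, \emph{The center of a Leavitt path algebra}, Rev. Mat. Iberoam. \textbf{27} (2011), 621--644.

\bibitem{BMS} G. Baumslag, A. G. Myasnikov, V. Shpilrain, \emph{Open problems in combinatorial group theory. Second edition}, Contemp. Math. \textbf{296} (2002), 1--38.

\bibitem{Corner} A. L. S. Corner, \emph{On a conjecture of Pierce concerning direct decompositions of Abelian groups}, Proc. Colloq. Abelian Groups (Tihany, 1963), Akad\'emiai Kiad\'o, Budapest, 1964, 43--48.

\bibitem{DM} N. Dershowitz, Z. Manna, \emph{Proving termination with multiset orderings}, Comm. ACM \textbf{22} (1979), 465--476.

\bibitem{GLM} V. Giovannetti, S. Lloyd, L. Maccone, \emph{Quantum random access memory}, Phys. Rev. Lett. \textbf{100} (2008), 160501.

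\bibitem{Gri} R. I. Grigorchuk, \emph{An example of a finitely presented amenable group not belonging to the class $EG$}, Sb. Math. \textbf{189} (1998), 75--95.

\bibitem{Gub} V. Gubarev, \emph{New results on nil rings}, preprint, 2026, arXiv:2610.34463.

\bibitem{Hanf} W. Hanf, \emph{On some fundamental problems concerning isomorphism of Boolean algebras}, Math. Scand. \textbf{5} (1957), 205--217.

\bibitem{Kap} I. Kaplansky, \emph{Infinite Abelian Groups}, University of Michigan Press, Ann Arbor, 1954.

\bibitem{Ket} J. Ketonen, \emph{The structure of countable Boolean algebras}, Ann. of Math. (2) \textbf{108} (1978), 41--89.

\bibitem{Lam} J. Lambek, \emph{A fixpoint theorem for complete categories}, Math. Z. \textbf{103} (1968), 151--161.

\bibitem{L1} W. G. Leavitt, \emph{The module type of a ring}, Trans. Amer. Math. Soc. \textbf{103} (1962), 113--130.

\bibitem{L2} W. G. Leavitt, \emph{The module type of homomorphic images}, Duke Math. J. \textbf{32} (1965), 305--311.

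\bibitem{Nek} V. Nekrashevych, \emph{Cuntz-Pimsner algebras of group actions}, J. Operator Theory \textbf{52} (2004), 223--249.

\bibitem{PT} \emph{Property (T) groups with arbitrarily long direct product decompositions}, preprint, 2026, arXiv:2612.06551.

\bibitem{Ror} M. R{\o}rdam, \emph{A short proof of Elliott's theorem: $\mathcal{O}_2\otimes\mathcal{O}_2\cong\mathcal{O}_2$}, C. R. Math. Rep. Acad. Sci. Canada \textbf{16} (1994), 31--36.

\bibitem{TJ} J. M. Tyrer Jones, \emph{Direct products and the Hopf property}, J. Austral. Math. Soc. \textbf{17} (1974), 174--196.

\bibitem{Wag} J. B. Wagoner, \emph{Delooping classifying spaces in algebraic $K$-theory}, Topology \textbf{11} (1972), 349--370.

\end{thebibliography}

\end{document}
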